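# On the discontinuity set of optimal maps on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe discontinuities of optimal maps for the squared Riemannian distance when the condition of Ma, Trudinger and Wang fails. On every closed oriented surface with a point of negative curvature, there is an open set of smooth positive data for which the singular set of the optimal map is exactly one $C^\infty$ arc, which depends smoothly on the data. In non-positive curvature, these are the first discontinuities met along a generic path of data. The two sides of the arc carry a circle diffeomorphism, which is generically Morse–Smale. For a real-analytic metric and generic real-analytic densities in this open set, the arc fails to be analytic at every periodic point of this diffeomorphism. In particular, the singular set of an optimal map with analytic data need not be subanalytic.

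## 1. Introduction

Let $M$ be a closed Riemannian manifold, let $c=d^2/2$, and let $\mu,\nu$ be probability measures with smooth positive densities. Monge's problem is to minimize $\int c(x,T(x))\,d\mu$ among maps with $T_\#\mu=\nu$. By McCann's theorem [Mc] the minimizer is unique and has the form $T=\exp\nabla u$, where $u$ is a weak solution of a Monge–Ampère equation.

The regularity of $T$ is governed by the cost-sectional curvature. Its non-negativity, condition **Aw**, underlies the a priori estimates of [MTW, TW]. Loeper [L] proved that **Aw** is necessary for continuity, and that it fails wherever a sectional curvature is negative. The positive theory has since been developed on closed manifolds; see [FRV] and, most recently, [O1, O2].

Much less is known when **Aw** fails. Loeper's argument is by contradiction, and does not show what the discontinuity looks like. De Philippis and Figalli [DF1] proved that $T$ is smooth outside a closed null set, and asked about the structure of this set [DF2].

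In this paper we determine the singular set exactly, for an open set of data on every closed oriented surface with some negative curvature. It is a single smooth arc, which we call a *tear*. The map $T$ cuts $M$ open along this arc and sews the two lips together along a second arc. The cutting and the sewing pair the points of the lips in two different ways. Composing the two pairings gives a diffeomorphism $F$ of a circle.

The tear is a free boundary for an elliptic problem. For analytic data one would expect it to be analytic, as regular free boundaries are in the obstacle problem [KN], or at least subanalytic, as the cut locus is [B]. We show that generically it is neither. The linearized problem has a boundary condition of the form
$$\partial_{\mathbf n}\phi=\alpha\,(\phi-\phi\circ\sigma)+\beta\,(\phi-\phi\circ\tau),\qquad \alpha,\beta>0, \tag{1.1}$$
where $\sigma,\tau$ are the two pairings. The nonlocal terms are of lower order, and this is why the tear is $C^\infty$. But they also carry oscillations along the orbits of $F$. Each turn around a repelling orbit multiplies the frequency by a fixed factor and costs only finitely many derivatives. This destroys analyticity.

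Section 2 contains definitions and background, and the results are stated in Section 3. Sections 4, 5 and 6 each prove one theorem. Three auxiliary proofs are deferred to the appendix.

## 2. Preliminaries

### 2.1 Notation

From now on $M$ is a closed, connected, oriented surface, and measures are written as 2-forms. We denote by $\mathcal D$ the space of pairs $\mathbf d=(\mu,\nu)$ of smooth positive probability measures, with the $C^\infty$ topology.

We identify $TM$ with $T^*M$, with symplectic form $\omega$, and set $\pi_0(x,\xi)=x$ and $\pi_1(x,\xi)=\exp_x\xi$. The open set $\mathcal U\subset TM$ consists of the vectors whose geodesic has no conjugate point on $[0,1]$.

In the plane, $D_R$ is the disc of radius $R$ centred at $0$, and $\Delta^{-1}$ is convolution with $\frac1{2\pi}\log|z|$.

### 2.2 c-convex potentials

We use the following facts from [Mc, CMS, L]. There are potentials $u,v$, each the $c$-transform of the other, such that
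$$g(x,y)=u(x)+v(y)+c(x,y)\ge0$$
and $g$ vanishes on the support of the unique optimal plan. Conversely, a plan concentrated on the zero set of a non-negative function of this form is optimal.

The potential $u$ is unique up to a constant, and is Lipschitz and semiconvex with bounds depending only on $M$. It therefore depends continuously on the data in the uniform norm, even when $\nu$ converges only weakly to an arbitrary probability measure.

If $u$ is differentiable at $x$, then $g(x,\cdot)$ vanishes only at $T(x)$, and the minimizing geodesic from $x$ to $T(x)$ is unique. If $u$ is smooth, then $T(x)$ is never in the cut locus of $x$, and $T$ is a diffeomorphism. We then call the datum *regular*, and we write $\mathcal R$ for the set of regular data.

### 2.3 The Monge–Ampère equation and its geometric solutions

Put $\Omega=\pi_0^*\mu-\pi_1^*\nu$. For a regular datum, the Monge–Ampère equation says that $\Omega$ vanishes on the graph of $\nabla u$. As in [Ly, La], we drop the requirement that the surface be a graph.

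**Definition 2.1.** A *geometric solution* is a compact connected exact Lagrangian surface $S\subset\mathcal U$, possibly with boundary, on which $\Omega$ vanishes. We write $U$ for a primitive of the Liouville form on $S$, and we define the Jacobian $w$ by
$$\pi_0^*\mu|_S=\pi_1^*\nu|_S=w\,dA .$$
Here $dA$ is induced by a fixed metric on $TM$. All our surfaces are deformations of graphs, and are oriented accordingly.

Using $(\pi_0,\pi_1)$ as coordinates, one checks that in $\mathcal U$ we have $\Omega\wedge\omega=0$, and that $\Omega^2$ is a positive multiple of $\omega^2$. So in Darboux coordinates the graph of $\nabla\Phi$ is a solution exactly when
$$a_2\det D^2\Phi+A:D^2\Phi+a_0=0,\qquad \det A-a_0a_2=\Omega^2/\omega^2>0, \tag{2.1}$$
with coefficients depending on $(z,\nabla\Phi)$. On a solution, the matrix $A+a_2\operatorname{cof}D^2\Phi$ of the linearized equation has determinant $\det A-a_0a_2$. The equation is therefore elliptic, whatever the sign of $w$.

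Let $S$ be a closed solution. In a Weinstein chart, the nearby exact Lagrangian surfaces are the graphs of the differentials $d\phi$. Let $E(\phi)$ be the restriction of $\Omega$ to such a graph, viewed as a 2-form on $S$. It has integral zero, because $\pi_0$ and $\pi_1$ are homotopic. Its linearization is
$$L\phi=d(\iota_{X_\phi}\Omega),$$
where $X_\phi$ is the displacement field. This is a symmetric elliptic operator in divergence form, whose kernel consists of the constants. By the implicit function theorem, every nearby datum has a unique geometric solution near $S$, which depends smoothly on the datum. We call it the *continuation* of $S$.

**Lemma 2.2.**

1. *The set $\mathcal R$ is open.*
2. *Let regular data $\mathbf d_k$ converge to $\mathbf d$, with the graphs of $\nabla u_k$ in a compact subset of $\mathcal U$. Then these graphs converge smoothly to the graph of $\partial u$, which is a geometric solution with $w\ge0$. If $w>0$, then $\mathbf d\in\mathcal R$.*
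3. *Along a path of closed geometric solutions with $w>0$, if one is the graph of $\nabla u$ for a regular datum, then all are.*

The proof is in the appendix.

### 2.4 Cusps

**Definition 2.3.** A datum $\mathbf d_*$ is a *cusp* if the graph $S_*$ of $\partial u$ is a geometric solution on which $w\ge0$ has exactly one zero $z_*$, and this zero is a nondegenerate minimum. For $\mathbf d$ near $\mathbf d_*$, we denote by $\mathfrak m(\mathbf d)$ the minimum of $w$ on the continuation of $S_*$. It is a smooth function of $\mathbf d$.

The fibres of $\pi_0|_{S_*}$ are convex, and $w$ vanishes on any segment in a fibre. So the fibres are points and $u\in C^1$. Consequently $g$ vanishes only on the graph of $T$, and this graph avoids the cut locus.

**Proposition 2.4.** *Let $(\mu_\lambda,\nu_\lambda)$, $0\le\lambda\le1$, be a smooth path that starts in $\mathcal R$ and first leaves it at $\lambda_*$. Suppose that for $\lambda<\lambda_*$ the graphs of $\nabla u_\lambda$ stay in a compact subset of $\mathcal U$. Then there are arbitrarily small $\dot\mu$ such that $(\mu_\lambda+\dot\mu,\nu_\lambda)$ first leaves $\mathcal R$ at a time less than $1$, at a cusp, and with $d\mathfrak m/d\lambda<0$.*

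This is also proved in the appendix.

### 2.5 Tears

**Definition 2.5.** A datum has a *tear* if there is a geometric solution $S$, bounded by a circle $B$, with the following properties for $i=0,1$.

1. The set $\Sigma_i=\pi_i(B)$ is a $C^\infty$ compact arc. The map $\pi_i:B\to\Sigma_i$ is two-to-one, except at two nondegenerate fold points. The four fold points, called the *tips*, are distinct.
2. The map $\pi_i$ is a diffeomorphism from $S\setminus B$ onto $M\setminus\Sigma_i$, and $T=\pi_1\circ\pi_0^{-1}$ on $M\setminus\Sigma_0$.
3. The two points of $B$ over an interior point of $\Sigma_0$ have different images under $\pi_1$.

Thus $T$ jumps at every interior point of $\Sigma_0$, and its singular set is exactly $\Sigma_0$.

Let $\sigma$ and $\tau$ be the involutions of $B$ that exchange the points in the fibres of $\pi_0$ and $\pi_1$ respectively. The *return map* is $F=\tau\circ\sigma$. If $\theta$ has period $n$, the points $(x_i,y_i)=(\pi_0,\pi_1)(F^i\theta)$ satisfy
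$$\sum_{i=1}^n c(x_i,y_i)=\sum_{i=1}^n c(x_i,y_{i+1}).$$
So periodic orbits are cycles on which cyclical monotonicity holds with equality. We call $F$ *Morse–Smale* if it has periodic points and all of them are hyperbolic.

### 2.6 The Nash–Moser theorem

We use the language of smooth tame maps from [H], and the implicit function theorem with quadratic error.

**Theorem 2.6** ([H, Theorem III.3.3.1]). *Let $\mathcal A(f,\mathbf p)$ be a smooth tame map on an open subset of a product of tame spaces, with values in a tame space, and let $\mathcal A(f_0,\mathbf p_0)=0$. Suppose that there are smooth tame families $\mathcal V(f,\mathbf p)$ of linear maps and $\mathcal Q(f,\mathbf p)$ of bilinear maps with*
$$D_f\mathcal A\;\mathcal Vk=k+\mathcal Q\{\mathcal A,k\}.$$
*Then near $\mathbf p_0$ there is a smooth tame map $f(\mathbf p)$ with $f(\mathbf p_0)=f_0$ and $\mathcal A(f(\mathbf p),\mathbf p)=0$.*

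### 2.7 Previous results on the singular set

Finer results than [DF1] are available when the discontinuity is forced by the shape of the target, as in Caffarelli's example [Ca]. Kitagawa and McCann [KM] proved structure and stability theorems for separated targets, and we borrow the word "tear" from them. For the Euclidean cost and nonconvex targets, see [CLLLW, MR] and the work of Figalli and of Chen, Li and Liu reviewed there. In these problems the edge of the gap in the target is given. On a closed manifold both arcs $\Sigma_0,\Sigma_1$ are unknown, and this is what produces the return map.

Several ideas below have older sources.

- Our local model is an equation of Heinz–Lewy type, which is classically treated by the partial Legendre transform [Sc].
- Schaeffer [Sa] used the Nash–Moser theorem to prove stability of the free boundary in the obstacle problem.
- The circle map defined by the horizontal and vertical chords of a convex curve appears in John's work on the wave equation [J].
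- Mallet-Paret and Nussbaum [MN] showed that an expanding time shift can destroy analyticity for delay differential equations. Our mechanism is analogous, although the proof is different.

## 3. Results

We address three questions.

1. When **Aw** fails, can the singular set be determined exactly, in a way that survives perturbation of the data?
2. What is the typical behaviour of the return map?
3. Is the singular set analytic when all the data are?

Throughout this section, the curvature of $M$ is negative at some point.

### 3.1 Smooth and stable discontinuities

*Answer to question 1: yes, and the discontinuities found are the ones that generically appear first.*

**Theorem 3.1.** *There is a non-empty open set $\mathcal O\subset\mathcal D$ with the following properties.*

1. *Every datum in $\mathcal O$ has a tear. The surface $S$, the arcs $\Sigma_0,\Sigma_1$ and the return map depend smoothly on the datum.*
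2. *Suppose that no minimizing geodesic of $M$ joins conjugate points, as is the case in non-positive curvature. Then in an open dense set of smooth paths starting in $\mathcal R$, each path either stays in $\mathcal R$ or enters $\mathcal O$ immediately after it first leaves $\mathcal R$.*

### 3.2 The return map

*Answer to question 2: generically it has finitely many periodic orbits, all hyperbolic.*

**Theorem 3.2.** *The data whose return map is Morse–Smale form an open dense subset of $\mathcal O$.*

### 3.3 Failure of analyticity

*Answer to question 3: generically, no.*

Let the metric be real-analytic, and let $e_i$ be an orthonormal basis of Laplace eigenfunctions, with eigenvalues $\lambda_i^2$. For $\varrho>0$, let $\mathcal D_\varrho$ consist of the data whose densities $\sum f_ie_i$ satisfy $\sum e^{2\varrho\lambda_i}f_i^2<\infty$. It is an open subset of an affine Hilbert space, and is dense in $\mathcal D$. The union of the $\mathcal D_\varrho$ is the set of all analytic data [Se].

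**Theorem 3.3.** *For every $\varrho>0$, the following holds for a residual set of data in $\mathcal O\cap\mathcal D_\varrho$. The return map is Morse–Smale, and for each of its periodic points $\theta$, the $C^\infty$ arc $\Sigma_0$ is not analytic at the interior point $\pi_0(\theta)$.*

By Puiseux's theorem, a subanalytic $C^\infty$ curve in a surface is analytic. Also, on the product of $M$ with a flat torus, the optimal map between $\mu\otimes\mathrm{vol}$ and $\nu\otimes\mathrm{vol}$ is $T\times\mathrm{id}$. This gives the following.

**Corollary 3.4.** *In every dimension $n\ge2$ there are a closed real-analytic Riemannian manifold and positive real-analytic densities for which the singular set of the optimal map is not subanalytic.*

**Remark.** The three theorems are two-dimensional, and $\mathcal O$ consists of data just beyond a cusp. We do not describe the singular set for all data. We also do not know whether the tear is analytic away from the periodic points, or when the rotation number of $F$ is Diophantine.

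## 4. Proof of Theorem 3.1

### 4.1 Sketch of the proof

The main statement is the following.

**Proposition 4.1.** *Every cusp $\mathbf d_*$ has a neighbourhood in which each datum with $\mathfrak m<0$ has a tear, depending smoothly on the datum.*

When $\mathfrak m<0$, the continuation of $S_*$ is folded and cannot be optimal. We repair it by cutting a small hole. After a dilation there is an explicit repaired surface, whose hole is an ellipse (Part I). We perturb it by Theorem 2.6 (Part II), glue it into the global surface (Part III), and check optimality (Part IV). Part V gives the dependence on the data.

It suffices to fix a sequence $\mathbf d_k\to\mathbf d_*$ with $\mathfrak m(\mathbf d_k)<0$, and to prove the assertion for large $k$. Let $S_k$ be the continuation of $S_*$, and let $z_k$ be the minimum point of $w$ on $S_k$.

### 4.2 Part I. The model

**Normal coordinates.** Centre coordinates at $\pi_0(z_k)$ and $\pi_1(z_k)$. Adding to $-c$ a function of $x$ and a function of $y$, we obtain $b$ with $b(x,0)=b(0,y)=0$. Taking $b_x(0,y)$ and then $b_y(x,0)$ as new coordinates gives
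$$b=x\cdot y+O(|x|^2|y|^2).$$
This form is preserved by $(x,y)\mapsto(Ax,A^{-T}y)$. We modify $u,v,U$ accordingly, so that $g=u+v-b$ and $dU=b_x\cdot dx$. Let $\rho,\bar\rho$ be the densities of $\mu,\nu$. All choices below can be made to converge smoothly as $k\to\infty$.

Both projections are singular on $T_{z_*}S_*$. So this Lagrangian plane is spanned by vectors $(\xi,0)$ and $(0,\bar\xi)$ with $\xi\cdot\bar\xi=0$. We may therefore write $x=(s,p)$ and $y=(q,t)$, with $\xi=\partial_s$ and $\bar\xi=\partial_t$. Let $-\kappa/2$ be the coefficient of $s^2t^2$ in $b$. Then $-2\kappa$ is the cost-sectional curvature in these directions.

Near $z_k$, the surface $S_k$ is a graph $(p,q)(s,t)$. The equations $\Omega=0$ and $\omega=0$ read
$$\rho\,p_t=\bar\rho\,q_s,\qquad b_{pt}p_s+b_{sq}q_t+b_{st}+b_{pq}(p_sq_t-p_tq_s)=0. \tag{4.1}$$
A shear arranges $p_s(0)=0$, and hence $q_t(0)=0$. A diagonal matrix arranges $\rho(0)=\bar\rho(0)$. Put $m=p_t(0)=q_s(0)$.

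Since $\nabla w(0)=0$, the gradients of $p_t$ and $q_s$ at $0$ are $O(m)$. By (4.1), $\nabla(p_s+q_t)(0)=0$. Hence $D^2p(0)$ and $D^2q(0)$ are $O(m)$.

On $S_*$ we have $m=0$. So $p$ and $q$ vanish to third order, and $p_t,q_s$ have the same quadratic part $Q$, which is definite. It is positive: otherwise, on the axis $s=0$, the derivative $u_p\sim t$ would behave like a negative multiple of $p^{1/3}$, contradicting semiconvexity.

Moreover (4.1) gives $p_s+q_t=2\kappa st$ up to third-order terms, whence $\Delta Q=2\kappa$. Thus $\kappa>0$, and a diagonal matrix of determinant one arranges $\kappa=1$. Since $q_s>0$ away from the origin, $\pi_1|_{S_*}$ is a local homeomorphism. It has degree one, so it is a homeomorphism.

Near $z_k$ we describe Lagrangian surfaces by generating functions $\Phi$ of $z=(s,r)$, where $r=b_p$:
$$p=\Phi_r,\qquad b_s=-\Phi_s,\qquad U=rp-\Phi. \tag{4.2}$$
In this chart we write $E(\Phi)\,ds\wedge dr$ for the restriction of $\Omega$.

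**Dilation.** Put $\varepsilon^2=-m$, which is comparable to $|\mathfrak m(\mathbf d_k)|$. Divide $s,t,r$ by $\varepsilon$, divide $p,q$ by $\varepsilon^3$, divide $b,\Phi$ by $\varepsilon^4$, and divide the measures by $\rho(0)\varepsilon^4$. Then, locally smoothly as $k\to\infty$,
$$b\to b_0=sq+pt-\tfrac12s^2t^2,\qquad \rho,\bar\rho\to1 .$$
For $b_0$ we have $r=t$, $q=st^2-\Phi_s$ and $E(\Phi)=\Delta\Phi-t^2$.

For a quadratic form $Q$ with $\Delta Q=2$ and a constant $m_0$, let $\Phi_0[Q,m_0]$ be the polynomial without affine or $st$ terms that satisfies
$$\Delta\Phi_0=t^2,\qquad \partial_t^2\Phi_0=Q-m_0,$$
and is the sum of a quartic form and a quadratic form. By the Taylor expansions above, the dilated generating functions $\Phi_k$ of $S_k$ converge locally smoothly to $\Phi_0[Q,1]$.

**Lemma 4.2.** *Let $H=\{z\cdot P^{-1}z<1\}$ be an ellipse, and let $\psi^\circ$ be the multiple of $(1-z\cdot P^{-1}z)_+^2$ with $\psi^\circ_{sstt}=2$ in $H$. There are a positive definite form $Q_H$ with $\Delta Q_H=2$ and a number $m_H>0$, both smooth in $H$, such that*
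$$w^\circ=Q_H-m_H-\partial_s^2\partial_t^2\Delta^{-1}\psi^\circ$$
*vanishes in $H$, is positive outside $\bar H$, and is at least $c_0\operatorname{dist}(\cdot,H)$ near $H$, with $c_0>0$. Every pair $(Q,m_0)$ with $Q$ positive definite, $\Delta Q=2$ and $m_0>0$ arises from some ellipse.*

The proof is in the appendix. Given $H$, put $\Phi_0=\Phi_0[Q_H,m_H]$ and
$$\Phi^\circ=\Phi_0-\partial_s^2\Delta^{-1}\psi^\circ .$$
This function is $C^1$, and is smooth up to $\partial H$ from each side. On the whole plane set
$$p=\Phi^\circ_t,\qquad q=st^2-(\Phi^\circ+\psi^\circ)_s,\qquad U=tp-\Phi^\circ,\qquad V=b_0-U+\psi^\circ .$$
Differentiation gives $p_t=q_s=w^\circ$, $U_t=tw^\circ$ and $V_s=sw^\circ$. So $x$ and $U$ are constant on the vertical chords of $H$, while $y$ and $V$ are constant on the horizontal chords. Outside $H$ we have $E(\Phi^\circ)=0$. We call the restriction of $\Phi^\circ$ to the exterior of $H$ the *model*.

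Let $\mathbf n$ be the outer unit normal of $\partial H$. The jump of $D^2\Phi^\circ$ across $\partial H$ is a multiple of $\mathbf n\otimes\mathbf n$. Its trace is $\psi^\circ_{ss}=\psi^\circ_{\mathbf{nn}}\mathbf n_1^2$, computed from inside. Hence the exterior boundary value of $w^\circ=\Phi^\circ_{tt}$ is
$$w^\circ=\psi^\circ_{\mathbf{nn}}\,\mathbf n_1^2\mathbf n_2^2,\qquad\text{with }\psi^\circ_{\mathbf{nn}}>0. \tag{4.3}$$
From now on $H$ is an ellipse with $(Q_H,m_H)=(Q,1)$.

### 4.3 Part II. The free boundary problem

Parametrize $\partial H$ counterclockwise by $\gamma(\theta)$, $\theta\in\mathbb T$. A prime denotes $d/d\theta$. For small $a\in C^\infty(\mathbb T)$, let $H_a$ be the domain bounded by $\gamma+a\mathbf n$.

The unknowns are $a$ and a function $\Phi$ outside $H_a$. We transfer $\Phi$ to the exterior of $H$ by the diffeomorphism $z\mapsto z+\chi_0(z)a(\theta)\mathbf n(\theta)$, where $\chi_0$ is a cut-off near $\partial H$. We work near the model, with $(b,\rho,\bar\rho)$ near $(b_0,1,1)$. For the moment $\Phi$ is not assumed to solve any equation.

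Along the boundary, (4.2) gives a curve $f=(x,y)$ and functions $U$ and $V=b(x,y)-U$, with
$$U'=b_x\cdot x',\qquad V'=b_y\cdot y'.$$
The functions $s$ and $t$ each have two nondegenerate critical points, and these four points are distinct. They define involutions by $s\circ\sigma=s$ and $t\circ\tau=t$. The involutions are smooth tame functions of the unknowns: for $\sigma$, apply the ordinary implicit function theorem to $(s(\theta)-s(\tilde\theta))/\sin\frac{\theta-\tilde\theta}2$.

Division by $s'$ extends to a smooth tame linear operator on all of $C^\infty(\mathbb T)$. Indeed, one first subtracts the values at the zeros of $s'$, multiplied by fixed cut-offs. The same holds for $t'$.

Write $x^\sigma=x\circ\sigma$ and $[x]_\sigma=x-x^\sigma$, and similarly for other functions and for $\tau$. Define
$$G_\sigma=U+V^\sigma-b(x,y^\sigma),\qquad G_\tau=U^\tau+V-b(x^\tau,y).$$
The function $U(\theta)+V(\tilde\theta)-b(x(\theta),y(\tilde\theta))$ vanishes to second order on the diagonal. Hence $N_\sigma=G_\sigma/s'^2$ and $N_\tau=G_\tau/t'^2$ are smooth tame. Our free boundary problem is
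$$E(\Phi)=0,\qquad N_\sigma=N_\tau=0. \tag{4.4}$$

We write $\equiv$ for equality up to a smooth tame expression that is linear in the residual $(E,N_\sigma,N_\tau)$, and also linear in the variation when one is present. Such congruences may be differentiated in $\theta$, composed with $\sigma$ or $\tau$, and divided by $s'$ or $t'$.

A variation is a pair $(\dot a,\phi)$, where $\phi$ is the variation of $\Phi$ at a fixed point of the plane. Then $\dot E\equiv L\phi$, where $L$ is the linearization of $E$. Also
$$\dot f=X_\phi+\dot a\,f_{\mathbf n},$$
where $f_{\mathbf n}=(x_{\mathbf n},y_{\mathbf n})$ is the tangent vector to the surface lying over $\mathbf n$. Put
$$\mathcal C\phi=\Omega(X_\phi,f'),\qquad W=\mu(x_{\mathbf n},x').$$
The operator $\mathcal C$ is the conormal derivative for $L$, and $W$ is a positive multiple of the Jacobian of $\pi_0$. At the model, $\mathcal C\phi=|\gamma'|\,\partial_{\mathbf n}\phi$.

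**Lemma 4.3.** *We have $[x]_\sigma\equiv0$ and $[y]_\tau\equiv0$. There are smooth tame functions $\alpha,\beta>0$ such that*
$$\alpha\dot G_\sigma\equiv\mu(\dot x,x')-\alpha[\phi]_\sigma,\qquad \beta\dot G_\tau\equiv\nu(\dot y,y')+\beta[\phi]_\tau, \tag{4.5}$$
$$\alpha s'^2\dot N_\sigma-\beta t'^2\dot N_\tau\equiv\mathcal B\phi:=\mathcal C\phi-\alpha[\phi]_\sigma-\beta[\phi]_\tau . \tag{4.6}$$
*There are smooth tame functions $m_\sigma,m_\tau$ with $m_\sigma+m_\tau>0$ such that $W\equiv s'^2m_\sigma\equiv t'^2m_\tau$ and, for variations with $\phi=0$,*
$$\alpha\dot N_\sigma+\beta\dot N_\tau\equiv(m_\sigma+m_\tau)\,\dot a. \tag{4.7}$$

**Proof.** Since $[x]_\sigma=(0,[p]_\sigma)$, we have
$$G_\sigma+G_\sigma\circ\sigma=b(x,y)+b(x^\sigma,y^\sigma)-b(x,y^\sigma)-b(x^\sigma,y)=k\,[p]_\sigma,$$
where $k$ is the average of $b_p(\cdot,y)-b_p(\cdot,y^\sigma)$ on the segment from $x^\sigma$ to $x$. The function $k$ vanishes at the zeros of $s'$. At the model, $k/s'=[t]_\sigma/s'<0$. So $k/s'$ does not vanish, and $[p]_\sigma\equiv0$.

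Let $\zeta=b_x(x,y)-b_x(x,y^\sigma)$. For the same reason, its second component is $k_1s'$ with $k_1<0$. Differentiating $G_\sigma$ in $\theta$ and using $[x]_\sigma\equiv0$ gives $\zeta\cdot x'\equiv0$. Dividing by $s'$, we find $\zeta\equiv k_1(-p',s')$. With $\alpha=-\rho/k_1$, this says
$$\alpha\,\zeta\cdot\dot x\equiv\mu(\dot x,x').$$
By (4.2), $\dot U=b_x\cdot\dot x-\phi$ and $\dot V=b_y\cdot\dot y+\phi$. Therefore
$$\dot G_\sigma=-[\phi]_\sigma+\zeta\cdot\dot x+\big(b_y(x^\sigma,y^\sigma)-b_y(x,y^\sigma)\big)\cdot(y^\sigma)^{\displaystyle\cdot},$$
where the last factor includes the variation of $\sigma$. The last term is $\equiv0$, which proves the first half of (4.5).

The statements for $\tau$ are proved in the same way. Here the first component of $b_y(x,y)-b_y(x^\tau,y)$ is $k_2t'$, with $k_2>0$ because $[s]_\tau/t'>0$ at the model, and $\beta=\bar\rho/k_2$.

Now $\dot G_\sigma\equiv s'^2\dot N_\sigma$ and $\dot G_\tau\equiv t'^2\dot N_\tau$. Subtracting the two halves of (4.5) gives (4.6), because $\Omega(f_{\mathbf n},f')$ is a multiple of $E$.

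Finally, let $m_\sigma$ and $m_\tau$ be the values of $\alpha\dot N_\sigma$ and $\beta\dot N_\tau$ for $(\dot a,\phi)=(1,0)$. When $\phi=0$, (4.5) gives
$$\alpha s'^2\dot N_\sigma\equiv\dot aW\equiv\beta t'^2\dot N_\tau .$$
Taking $\dot a=1$ yields $W\equiv s'^2m_\sigma\equiv t'^2m_\tau$. Dividing by $s'^2$ and $t'^2$ then yields (4.7). At the model, (4.3) shows that $W$ is a positive multiple of $s'^2t'^2$. So $m_\sigma+m_\tau>0$ there, and hence nearby. $\square$

On a solution of (4.4), it follows that $x$ and $U$ are invariant under $\sigma$, that $y$ and $V$ are invariant under $\tau$, and that
$$W=\frac{m_\sigma+m_\tau}{s'^2+t'^2}\;s'^2t'^2 . \tag{4.8}$$

Choose $R$ with $\bar H\subset D_{R/4}$, and a cut-off $\chi$ equal to $0$ on $D_{R/3}$ and to $1$ outside $D_{R/2}$. With $[\Delta,\chi]$ the commutator, define
$$\mathcal T\phi=\big(\phi-\Delta^{-1}[\Delta,\chi]\phi\big)\big|_{\partial D_R}.$$
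Since $\Phi^\circ-\Phi_0$ is harmonic outside $H$ and tends to $0$ at infinity, $\mathcal T(\Phi^\circ-\Phi_0)=0$.

**Proposition 4.4.** *For $(b,\rho,\bar\rho,\eta)$ near $(b_0,1,1,0)$ in $C^\infty$, problem (4.4) has a solution on $\bar D_R\setminus H_a$ with $\mathcal T(\Phi-\Phi_0)=\eta$. It depends smoothly on the parameters, and is the model at $(b_0,1,1,0)$.*

Here $b,\rho,\bar\rho$ are considered on fixed large balls.

**Proof.** Consider the operator $(L,\mathcal T,\mathcal B)$ on $C^{2,1/2}$. It is a compact perturbation of a mixed Dirichlet and oblique derivative problem, so it has index zero.

We claim that it is injective at the model. If $\phi$ is in the kernel, then $\chi\phi-\Delta^{-1}[\Delta,\chi]\phi$ is harmonic in $D_R$ and vanishes on $\partial D_R$. So $\phi$ extends harmonically to the whole exterior of $H$, with $\phi=l\log|z|+o(1)$ for some constant $l$. If $\phi\ne0$, then after a change of sign $\phi$ attains its maximum on $\partial H$. At that point $\mathcal C\phi<0$ by Hopf's lemma, while $[\phi]_\sigma,[\phi]_\tau\ge0$. This contradicts $\mathcal B\phi=0$.

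The operator varies continuously in norm, because $\phi\mapsto\phi\circ\sigma$ does so from $C^{2,1/2}$ to $C^{1,1/2}$. It is therefore invertible near the model. The nonlocal terms are of lower order, so Schauder estimates and interpolation give tame estimates for the inverse. The inverse is then smooth tame by [H, Theorem II.3.1.1].

Given values $(\dot E,\dot\eta,\dot N_\sigma,\dot N_\tau)$ to be attained, first solve
$$L\phi=\dot E,\qquad\mathcal T\phi=\dot\eta,\qquad\mathcal B\phi=\alpha s'^2\dot N_\sigma-\beta t'^2\dot N_\tau .$$
Then use (4.7) to choose $\dot a$ so that $\alpha\dot N_\sigma+\beta\dot N_\tau$ has the required value, up to $\equiv$. These two combinations determine $\dot N_\sigma$ and $\dot N_\tau$, since $s'^2+t'^2>0$. We have constructed a right inverse with quadratic error, and Theorem 2.6 applies. $\square$

### 4.4 Part III. Gluing

Choose Weinstein charts for the $S_k$ that converge smoothly, and in which, on a fixed disc around $z_k$, the graph of $d\phi$ is obtained by adding $\phi$ to the generating function. The relative form of Moser's argument provides such charts.

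Let $\mathcal W$ be a small closed convex neighbourhood of $0$ in $C^\infty(\partial D_R)$. For $k$ large and $\eta\in\mathcal W$, let $\Phi$ be the solution given by Proposition 4.4 for the dilated data. We may assume that these solutions are bounded in $C^3$. On $D_R$, put
$$\Xi=E\big(\Phi_k+\chi(\Phi-\Phi_k)\big).$$
This function is supported in $\bar D_{R/2}\setminus D_{R/3}$ and is bounded in $C^1$. Uniformly in $\eta$,
$$\Xi-[\Delta,\chi](\Phi-\Phi_0)\to0\quad\text{in }C^0. \tag{4.9}$$

The integral of $\Xi$ is zero. Indeed, take the primitive of $\Omega$ formed from primitives of $\mu$ and $\nu$. By Stokes' theorem, $\int\Xi$ is its integral along the boundary curve $f$. This vanishes, because $x$ and $y$ each traverse an arc twice, in opposite directions.

Undoing the dilation turns $\Xi$ into a 2-form on $S_k$ with density $\rho(0)\varepsilon^2\Xi(z/\varepsilon)$, whose $C^{1/4}$ norm is $O(\varepsilon^{7/4})$. By the implicit function theorem there is $\phi$ on $S_k$ such that $E(\phi)$ equals this form. Moreover, modulo constants,
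$$\|\phi-\phi_1\|_{C^{2,1/4}}=O(\varepsilon^{7/2}),$$
where $\phi_1$ solves the corresponding linear equation.

The Poincaré inequality on the small disc gives $\|\nabla\phi_1\|_{L^2}=O(\varepsilon^4)$. Schauder estimates on discs of radius $\varepsilon$ then give $|\nabla\phi_1|=O(\varepsilon^3)$ and $|D^2\phi_1|=O(\varepsilon^2)$. In particular,
$$\|\nabla\phi\|_{C^1(S_k)}=O(\varepsilon^2). \tag{4.10}$$

Let $\tilde\phi=\varepsilon^{-4}\phi(\varepsilon\,\cdot)$, normalized so that $\tilde\phi-\Delta^{-1}\Xi$ has mean zero on $\partial D_R$. These functions are locally bounded in $C^{2,1/4}$. Any limit of $\tilde\phi-\Delta^{-1}\Xi$ is an entire harmonic function of finite Dirichlet energy, and so is zero. Therefore, uniformly in $\eta$,
$$\tilde\phi-\Delta^{-1}\Xi\to0\quad\text{in }C^2_{\rm loc}(\mathbb R^2). \tag{4.11}$$
By interior regularity the convergence is smooth outside $\bar D_{R/2}$.

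Now consider the continuous map
$$\eta\longmapsto\big(\Phi_k-\Phi_0+\tilde\phi-\Delta^{-1}[\Delta,\chi](\Phi-\Phi_0)\big)\big|_{\partial D_R}.$$
Its image is bounded in every $C^j$, and hence is relatively compact. By (4.9) and (4.11), the map tends to $0$ in every $C^j$, uniformly on $\mathcal W$. For large $k$, the Schauder–Tychonoff theorem gives a fixed point $\eta_k$, and $\eta_k\to0$.

At the fixed point, $\Phi_k+\tilde\phi=\Phi$ on $\partial D_R$. Thus $\Phi_k+\tilde\phi$ and $\Phi_k+\chi(\Phi-\Phi_k)$ solve $E=\Xi$ in $D_R$ with the same boundary values. Both are bounded in $C^2$, so their difference solves a linear elliptic equation without zeroth-order term. They therefore coincide.

The inner and outer surfaces consequently agree over $D_R\setminus D_{R/2}$. Together they form a geometric solution $S'_k$ with one boundary circle, on which (4.4) holds. After dilation, $S_k'$ converges to the model: smoothly up to the boundary in $D_R$, and with $C^2_{\rm loc}$ convergence of generating functions outside $D_R$.

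### 4.5 Part IV. Optimality

**Step 1: $w>0$ on $S'_k$ except at the four tips.** On the boundary this follows from (4.8). Near a tip, it follows from (4.8) and from $\partial_{\mathbf n}w^\circ>0$, which holds there by Lemma 4.2. On the rest of any bounded region of the dilated plane, it follows from the convergence to $w^\circ$.

In undilated coordinates, $w\ge c_0|z|^2-C\varepsilon^2$ on $S_k$ near $z_k$. By (4.10), the same bound holds on $S_k'$ with a larger $C$. Away from $z_*$, the Jacobian converges to that of $S_*$. This covers all points.

**Step 2: the potentials.** We now use undilated coordinates. Fix a small $\delta>0$, and then a small square $\square$ centred at $0$ in the $(s,t)$-plane. For large $k$, the surface $S'_k$ is a graph over $\square\setminus\mathcal H$, with $|\nabla p|,|\nabla q|\le\delta$. Here $\mathcal H$ is a domain whose dilation converges smoothly to $H$.

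On $\partial\mathcal H$, the functions $p$ and $U$ are invariant under $\sigma$. By Whitney's theorem on even functions, they are smooth functions $\mathsf p(s)$ and $\mathsf U(s)$ on a closed interval, and after dilation they converge smoothly. In the same way $q=\mathsf q(t)$ and $V=\mathsf V(t)$. Extend $p,U,q,V$ to $\mathcal H$ by these formulas. The extensions are Lipschitz, still satisfy $|\nabla p|,|\nabla q|\le\delta$, and obey
$$U_t=b_p\,p_t,\qquad V_s=b_q\,q_s\qquad\text{a.e. in }\square. \tag{4.12}$$
By Step 1, $p$ increases strictly in $t$, and $q$ increases strictly in $s$, outside $\mathcal H$.

The extended maps $\pi_0,\pi_1$ on the closed surface $S'_k\cup\mathcal H$ converge uniformly to the homeomorphisms $\pi_i|_{S_*}$, and in $C^1$ away from $z_*$. So they are onto, and two distinct points with the same image must lie in $\square$. By monotonicity, $\pi_0$ identifies only the points of a vertical chord of $\bar{\mathcal H}$, and $\pi_1$ only those of a horizontal chord.

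Hence $u_k\circ\pi_0=U$ and $v_k\circ\pi_1=V$ define continuous functions on $M$. After normalization they converge uniformly to the potentials of $\mathbf d_*$, and in $C^2$ away from the images of $z_*$. Let $g_k$ be the corresponding gap function. The plan $(\pi_0,\pi_1)_\#(w\,dA)$ has the right marginals and is concentrated on $\{g_k=0\}$. It remains to prove that $g_k\ge0$.

**Step 3: $\psi:=U+V-b$ is non-negative on $\square$.** This function vanishes outside $\mathcal H$ and is smooth on $\bar{\mathcal H}$. On $\partial\mathcal H$, the identity $U'=b_x\cdot x'$ says that $\psi_s\,s'=0$. So $\psi_s=0$ there, and likewise $\psi_t=0$. After dilation, $\psi$ converges in $C^2$ to $\psi^\circ$ on $H$. Since $\psi^\circ>0$ in $H$ and $\psi^\circ_{\mathbf{nn}}>0$ on $\partial H$, we conclude that $\psi\ge0$.

**Step 4: $g_k\ge0$.** Suppose that $g_k(x_k,y_k)<0$ along a subsequence. Any limit of $(x_k,y_k)$ is a zero of the gap function $g_*$ of $\mathbf d_*$, and so comes from a point of $S_*$.

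If this point is not $z_*$, then $D^2_{xx}g_*>0$ there. So $g_k(\cdot,y_k)$ is convex on a fixed coordinate ball containing $x_k$. It has a critical point with value zero in this ball, which is a contradiction.

If the point is $z_*$, we can write $x_k=(s,p_1)$ and $y_k=(q_1,t)$, with $p_1=p(s,t_1)$, $q_1=q(s_1,t)$ and all arguments in $\square$. Write $p,q,r$ for the values at $(s,t)$, where $r=b_p$. On $\square$ we have $r_t\ge\frac12$ and $0\le p_t\le\delta$. Thus (4.12) gives
$$U(s,t_1)-U(s,t)-r\,(p_1-p)=\int_t^{t_1}\big(r(s,l)-r\big)\,p_t(s,l)\,dl\ \ge\ \frac{(p_1-p)^2}{4\delta}.$$
The symmetric inequality holds for $V$. Expanding $b$ in $(p,q)$ by Taylor's formula, we obtain
$$g_k(x_k,y_k)\ge\psi(s,t)+\Big(\frac1{4\delta}-C\Big)\big(|p_1-p|^2+|q_1-q|^2\big)\ge0,$$
provided $\delta$ was chosen small. This is again a contradiction.

So $S_k'$ is a tear, and $\Sigma_0$ is the graph of $\mathsf p$.

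### 4.6 Part V. Stability, and end of the proof

Fix a large $k$. We apply Theorem 2.6 once more, now on the whole surface $S'_k$, with the datum as parameter. Let $\varpi\ge0$ be a 2-form of integral one, supported away from the hole. We add an unknown constant $\kappa_0$, replace the equation $E=0$ by $E=\kappa_0\varpi$, and fix the value of $\int\phi\,\varpi$.

Lemma 4.3 is unaffected, and the linear operator again has index zero. It is also injective. Indeed, suppose that $L\phi=\kappa_0\varpi$ and $\mathcal B\phi=0$. Then $\phi$ or $-\phi$ is a subsolution. By the maximum principle and Hopf's lemma, as in Proposition 4.4, $\phi$ is constant, so $\kappa_0=0$ and $\phi=0$.

We thus obtain solutions depending smoothly on the datum. On them $\kappa_0=\int\Omega=0$, since both projections send the boundary into arcs and have degree one.

Part IV used only (4.4), (4.10) and the convergence to the model. These are shared by any sequence of sufficiently small perturbations of the $S_k'$. So for large $k$, all sufficiently small perturbations are tears. This proves Proposition 4.1.

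Let $\mathcal O$ be the union, over all cusps, of the open sets given by Proposition 4.1. We take these neighbourhoods small enough for Lemma 5.2 below to hold. Then assertion 1 of Theorem 3.1 holds.

Under the hypothesis of assertion 2, all graphs of regular potentials lie in one compact subset of $\mathcal U$. By Proposition 2.4, the paths that stay in $\mathcal R$, together with those that leave it at a cusp before time $1$ with $d\mathfrak m/d\lambda<0$, are dense. They form an open set by Lemma 2.2. This proves assertion 2.

To see that $\mathcal O\ne\emptyset$, we localize Loeper's counterexample [L, Section 4]. Let the curvature be negative at $x_0$, let $y_\pm=\exp_{x_0}(\pm\delta\xi)$ for a unit vector $\xi$ and small $\delta$, and put
$$\bar u=\max\{0,\ \delta^2-c(\cdot,y_+),\ \delta^2-c(\cdot,y_-)\}.$$
This function is $c$-convex, and $0\in\partial\bar u(x_0)$. Along the geodesic through $x_0$ orthogonal to $\xi$, comparison gives $d^2(x,y_\pm)>\delta^2+d^2(x,x_0)$ for $x\ne x_0$ near $x_0$. So $x_0$ does not minimize $\bar u+c(\cdot,x_0)$.

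It follows that $\bar u$ is not a uniform limit of regular potentials $u_j$. Otherwise there would be points $x_j\to x_0$ with $\nabla u_j(x_j)\to0$. Each $x_j$ minimizes $u_j+c(\cdot,T_j(x_j))$, and we could pass to the limit.

Fix $\mu$. If $\nu$ is smooth, positive and weakly close to $(\exp\nabla\bar u)_\#\mu$, then $(\mu,\nu)\notin\mathcal R$. For small $\delta$, the potentials along the path $(\mu,(1-\lambda)\mu+\lambda\nu)$ all have small oscillation. Since $c(x,T(x))\le\operatorname{osc}u$, Proposition 2.4 applies to this path. It produces a cusp near which $\mathfrak m$ takes negative values. $\square$

## 5. Proof of Theorem 3.2

Fix a datum in $\mathcal O$, with tear $S$. Let $\mathcal X$ be any dense subspace of the smooth 2-forms of integral zero. We vary only $\mu$, in directions $\dot\mu\in\mathcal X$. By (4.6), the first variation of the tear satisfies
$$L\phi=-\pi_0^*\dot\mu\ \text{ on }S,\qquad\mathcal B\phi=0\ \text{ on }B.$$

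Let $\varphi=\phi|_B$. Define the Dirichlet-to-Neumann operator by $\Lambda\varphi=-\mathcal C\hat\varphi$, where $\hat\varphi$ is the $L$-harmonic extension. It is a symmetric, non-negative, elliptic pseudodifferential operator of order one. Let $\phi_D$ solve $L\phi_D=-\pi_0^*\dot\mu$ with $\phi_D|_B=0$. Then
$$\Lambda\varphi+\alpha[\varphi]_\sigma+\beta[\varphi]_\tau=\mathcal C\phi_D. \tag{5.1}$$
The operator on the left has index zero. By Hopf's lemma, its kernel consists of the constants.

The trace $\varphi$ determines $\nabla\phi$ on $B$, through $\mathcal B\phi=0$. It then determines $\dot a$ through (4.7), and hence it determines $\dot f$. This rule is continuous in $\varphi$, in the boundary curve and in the data.

**Lemma 5.1.** *The traces $\varphi$ produced by $\dot\mu\in\mathcal X$ are dense in $C^\infty(B)$, modulo constants.*

**Proof.** By continuity we may allow all smooth $\dot\mu$ of integral zero. The functions $\mathcal C\phi_D$ have mean zero. Suppose that a distribution $l$ on $B$ annihilates all of them. By Green's formula, its harmonic extension satisfies $\int\hat l\,\pi_0^*\dot\mu=0$ for every $\dot\mu$ supported off $\Sigma_0$. So $\hat l$ is constant, and therefore $l$ is constant.

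Thus the right-hand sides of (5.1) are dense among the functions of mean zero. The operator in (5.1) has closed range of codimension one, so it is an isomorphism from $C^\infty(B)/\mathbb R$ onto these functions. The lemma follows. $\square$

Write $F_\lambda$ for the return map of $(\mu+\lambda\dot\mu,\nu)$.

**Lemma 5.2.** *There are $\dot\mu\in\mathcal X$ and a smooth family of circle diffeomorphisms $h_\lambda$ such that $\partial_\lambda(h_\lambda^{-1}F_\lambda h_\lambda)>0$ for small $\lambda$.*

**Proof.** An ellipse can be parametrized as $s=A_1\cos\theta$, $t=A_2\cos(\theta-\vartheta)$. In this parameter, the return map of the model is the rotation by $2\vartheta$. Varying $\vartheta$ gives a smooth family of models, and hence a trace $\varphi^\circ$ and a family $h_\lambda$ for which the stated inequality holds at the model.

Our dilated tear is close to the model. So the inequality at $\lambda=0$ persists for it, for every trace close to $\varphi^\circ$. Apply Lemma 5.1. $\square$

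**Lemma 5.3.** *If $F$ has finite order $n$, there is $\dot\mu\in\mathcal X$ such that $\partial_\lambda F_\lambda^n|_{\lambda=0}$ takes both signs.*

**Proof.** Choose two orbits of the group generated by $\sigma,\tau$, each with $2n$ points and no tip. Choose points $\theta_1,\theta_2$, one in each orbit. Take $\varphi$ vanishing on both orbits, with $\varphi'=0$ on them except at $\theta_1$ and $\theta_2$.

At every point of these orbits, (4.5) gives $\dot x=l_1x'$ and $\dot y=l_2y'$ for some numbers $l_1,l_2$. Where $\varphi'=0$, we have $\nabla\phi=0$ and then $\dot aW=0$. Since $W>0$ away from the tips, $\dot f=0$ there. At $\theta_1$ and $\theta_2$ we have $l_1\ne l_2$, because otherwise $X_\phi$ would be tangent to $S$ and $\nabla\phi$ would vanish.

Read in the coordinate $s$, the map $F^n$ is a composition of $2n$ maps. They are the local maps $s\mapsto t$, or their inverses, defined by $B$ at the points of the orbit. At the relevant point, the variation of such a map $s\mapsto t$ is $(l_2-l_1)t'$. Exactly one of these variations is non-zero.

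Hence $\partial_\lambda F^n_\lambda(\theta_i)\ne0$ for $i=1,2$, and we can choose the two signs by choosing those of $\varphi'(\theta_i)$. Apply Lemma 5.1. $\square$

**Proof of Theorem 3.2.** The Morse–Smale property is open. For density we make at most three perturbations, each of the form $\lambda\dot\mu$ with $\dot\mu\in\mathcal X$ and $\lambda$ arbitrarily small.

In a strictly monotone family, the rotation number is strictly increasing at every parameter where it is irrational. So by Lemma 5.2 we may first make it rational, say $l/n$ in lowest terms.

For suitable lifts, consider the function $F^n-\mathrm{id}-l$, which has a zero. We next make it take both signs. If it vanishes identically, we use Lemma 5.3. Otherwise we use Lemma 5.2 in the appropriate direction.

Finally, along a new monotone family this function keeps both signs, and after conjugation it has positive $\lambda$-derivative. By Sard's theorem, its zeros are simple for almost every $\lambda$. $\square$

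The same proof shows that Morse–Smale data are open and dense in $\mathcal O\cap\mathcal D_\varrho$, for the Hilbert topology.

## 6. Proof of Theorem 3.3

### 6.1 Reduction

Let $F$ be Morse–Smale. The relation $\sigma F\sigma=F^{-1}$ shows that $\sigma$ exchanges attracting and repelling points. Since $\pi_0\circ\sigma=\pi_0$, it suffices to consider a repelling point $\theta_0$, of minimal period $n$ and multiplier $\varkappa>1$.

Let $\Gamma$ be the infinite dihedral group generated by $\sigma$ and $\tau$. A reflection in $\Gamma$ that fixed $\theta_0$ would conjugate $F^n$ to $F^{-n}$ there, which would force $\varkappa=1$. So the stabilizer of $\theta_0$ is generated by $F^n$, and the finite orbit $\Gamma\theta_0$ contains no tip.

We fix the coordinates $(s,p)$ of Section 4 for a neighbourhood of the datum. They can be taken analytic, because $c$ is analytic off the cut locus. Recall that $\Sigma_0$ is the graph of $\mathsf p$. Put $s_0=s(\theta_0)$, which varies continuously with the datum.

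For large integers $N$, let $\mathcal Z_N$ be the set of nearby data in $\mathcal D_\varrho$ for which $\mathsf p$ extends holomorphically to $\{|s-s_0|<1/N\}$, with $|\mathsf p|\le N$. This set is closed, by Montel's theorem. Since $\mathcal D_\varrho$ is separable, it is enough to show that $\mathcal Z_N$ has empty interior. We suppose that our datum is an interior point, and derive a contradiction.

### 6.2 Part I. The response to an oscillating density

Let $\chi$ be a cut-off on $M$, equal to $1$ near $\pi_0(\theta_0)$. Take its support so small that $J=B\cap\pi_0^{-1}(\operatorname{supp}\chi)$ contains no tip, and no point of $\Gamma\theta_0$ other than $\theta_0$ and $\sigma\theta_0$.

For small $h>0$, let $\dot\mu_h$ be the projection of $\chi e^{is/h}\mu$ onto the eigenfunctions with $0<\lambda_i\le C/h$. For $C$ large, semiclassical functional calculus [Z, Chapter 14] gives
$$\dot\mu_h=\chi e^{is/h}\mu+O(h^\infty)\ \text{ in every }C^j,\qquad\|\dot\mu_h\|_{\mathcal D_\varrho}\le e^{K_0/h}, \tag{6.1}$$
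for some $K_0$. Let $\dot{\mathsf p}_h$ be the first variation of $\mathsf p$ in this direction, extended by complex linearity.

**Lemma 6.1.** *Let $j\ge1$, and let $\chi_1\ge0$ be a cut-off with $\chi_1(\theta_0)=1$ and sufficiently small support. Define*
$$I(G)=\int_B G(s(\theta))\,\chi_1(\theta)\,e^{-i\,s(F^{nj}\theta)/h}\,d\theta .$$
*Then $|I(\dot{\mathsf p}_h)|\ge c_0h^{2nj+1}$ for small $h$, with $c_0>0$.*

**Proof.** A *wave of order $m$* is a function $h^me^{i\Theta/h}a_h$ on $B$, where $a_h\sim a_0+ha_1+\cdots$ and the real phase satisfies $\Theta'\ne0$ on the support. We call $a_0$ its amplitude, and we neglect $O(h^\infty)$ errors.

On $S$, the equation $L\phi_2=-\pi_0^*\dot\mu_h$ has a WKB solution $\phi_2=h^2e^{is/h}a_h$, obtained by successive division by the symbol of $L$. Its amplitude is a non-vanishing multiple of $w\chi$. Then
$$\mathcal C\phi_D=\mathcal C\phi_2+\Lambda(\phi_2|_B).$$
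This is a wave of order $1$ with phase $s$, supported in $J$. Its amplitude is that of $\phi_2$, multiplied by a factor whose real part is the symbol of $\Lambda$. So it does not vanish at $\theta_0$.

Write (5.1) as $(\mathcal P-\mathcal J)\varphi=\mathcal C\phi_D$, where
$$\mathcal P=\Lambda+\alpha+\beta,\qquad\mathcal J\varphi=\alpha\,\varphi\circ\sigma+\beta\,\varphi\circ\tau .$$
The operator $\mathcal P$ is positive and elliptic. Its inverse raises the order of a wave by one, keeps its phase and support, and multiplies its amplitude by a non-vanishing function. For every $m$, therefore,
$$\varphi=\sum_{i<m}(\mathcal P^{-1}\mathcal J)^i\,\mathcal P^{-1}\mathcal C\phi_D+\text{const}+O(h^{m+1})\quad\text{in }L^2 .$$
For the remainder we have used that $\mathcal P-\mathcal J$ has closed range and only the constants in its kernel. We take $m=2nj+1$.

The $i$-th term is a sum over the words $\mathsf g$ of length $i$ in $\sigma$ and $\tau$. The word $\mathsf g$ contributes a wave of order $i+2$, with phase $s\circ\mathsf g$, supported in $\mathsf g^{-1}J$. Its amplitude is non-zero at $\mathsf g^{-1}\theta_0$.

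By (4.5), $\rho s'\,\dot{\mathsf p}_h=-\alpha[\varphi]_\sigma$. By the choice of $J$, the only phases in $[\varphi]_\sigma$ near $\theta_0$ are the functions $s\circ F^{nl}$, $l\in\mathbb Z$. Their derivatives at $\theta_0$ are $\varkappa^ls'(\theta_0)$, and these are distinct. So by non-stationary phase, only $l=j$ contributes to $I$.

Among the waves with this phase, exactly one has the lowest order. It occurs in $\varphi\circ\sigma$, and comes from the reduced word for $F^{nj}\sigma$, which has length $2nj-1$. Its order is $2nj+1$, and its amplitude at $\theta_0$ is non-zero. $\square$

### 6.3 Part II. The contradiction

Replace $\dot\mu_h$ by its real or imaginary part, so that the conclusion of Lemma 6.1 still holds. Set
$$K=4K_0,\qquad\delta=e^{-K/(2h)},\qquad\ell=\frac1{4N},$$
and choose $j$ with $\ell\varkappa^j>4K$.

By (6.1), the datum $(\mu+\delta\dot\mu_h,\nu)$ converges to $(\mu,\nu)$ in $\mathcal D_\varrho$ as $h\to0$. So it belongs to $\mathcal Z_N$ for small $h$. Let $G$ be the difference between the functions $\mathsf p$ for these two data. By the smooth dependence in Theorem 3.1, there is $m$ such that, on $|s-s_0|\le\ell$,
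$$G=\delta\,\dot{\mathsf p}_h+O(\delta^2h^{-m}),\qquad G=O(\delta h^{-m}).$$
Lemma 6.1 then gives, for small $h$ and some $c_1>0$,
$$|I(G)|\ge c_1\,\delta\,h^{2nj+1}. \tag{6.2}$$

On the other hand, $G$ is holomorphic and bounded by $2N$ on $|s-s_0|<2\ell$. Substitute $s=s_0+\ell\sin\vartheta$ and expand
$$G=\sum_l G_l\,e^{il\vartheta}.$$
Since $\cosh1<2$, we have $|G_l|\le2Ne^{-|l|}$. We also have $|G_l|=O(\delta h^{-m})$, uniformly in $l$.

At $\theta_0$, the derivative of $s\circ F^{nj}$ with respect to $\vartheta$ is $\ell\varkappa^j$. We may assume that it exceeds $2K$ on the support of $\chi_1$. By non-stationary phase, the terms with $|l|\le K/h$ contribute $\delta\,O(h^\infty)$ to $I(G)$. The remaining terms contribute $O(e^{-K/h})=O(\delta^2)$. This contradicts (6.2), and proves Theorem 3.3. $\square$

## 7. Appendix

**Proof of Lemma 2.2.** For a regular datum, $g$ vanishes only on the graph of $T$, and $D^2_{xx}g>0$ there. For nearby data, the continuation of the graph of $\nabla u$ is the graph of $\nabla\tilde u$, with $\tilde u$ close to $u$. The map $\tilde T=\exp\nabla\tilde u$ is a diffeomorphism. The two properties of $g$ imply that $\tilde u+c(\cdot,\tilde T(x))$ has its global minimum at $x$. So $\tilde u$ is the potential, which proves (1).

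For (2), work in a chart and choose $C$ so that $u_k+C|x|^2$ has Hessian at least the identity. Its Legendre transform $\Phi_k$ has Hessian between $0$ and the identity, on discs of uniform size. It is a generating function for the graph of $\nabla u_k$, and solves an equation of the form (2.1). This equation is uniformly elliptic along $\Phi_k$.

Each first derivative of $\Phi_k$ therefore solves a uniformly elliptic linear equation in two variables, with bounded right-hand side. By [GT, Theorem 12.4], $\Phi_k$ is bounded in $C^{2,\alpha}$, and by Schauder estimates it is bounded in every $C^j$. Since $u_k\to u$, the limit is the graph of $\partial u$. If $w>0$ on it, then $\pi_0$ is a local diffeomorphism with convex fibres, so $u$ is smooth.

In (3), the set of parameters in question is open by the proof of (1) and the uniqueness of the continuation. It is closed by (2). $\square$

**Proof of Proposition 2.4.** By Lemma 2.2, the graphs converge as $\lambda\uparrow\lambda_*$ to a geometric solution $S$, the graph of $\partial u$. On $S$ we have $w\ge0$, with non-empty zero set $Z$.

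*Claim: for every finite set $Z'\subset Z$, a variation $\dot\mu$ can prescribe the first variation of $(w,\nabla w)$ at the points of $Z'$.*

Choose an open set $O\subset\{w>0\}$ on which $\pi_0$ is injective. The fibres of $\pi_0$ are connected, so $\pi_0^{-1}(\pi_0(O))=O$. We use only variations $\dot\mu$ supported in $\pi_0(O)$.

If the claim fails, a non-trivial combination $l(\phi)$ of these first variations vanishes for all the resulting $\phi$. The distribution $l$ annihilates the constants, so $l=L\psi$ for some distribution $\psi$. Since $L\phi=-\pi_0^*\dot\mu$, the distribution $\psi$ is constant on $O$. By unique continuation it is constant on $S\setminus Z'$, so we may assume that it is supported in $Z'$. Then the top-order symbol of $l$, at each point of its support, is divisible by the definite symbol of $L$.

But at a zero of $w$ both projections are singular on $TS$. So a chart of the form (4.2) is available, and in it $w$ is a non-vanishing multiple of $\Phi_{rr}$. The top-order symbol of $l$ is therefore a product of real linear forms. This contradiction proves the claim.

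By compactness of $Z$, there is a finite-dimensional space of variations $\dot\mu$ that controls $(w,\nabla w)$ at each point of $Z$. Continue $S$ for $\lambda\in[\lambda_*-\delta,\lambda_*]$ and for small $\dot\mu$ in this space. If $\delta$ is small, the map
$$(\lambda,z,\dot\mu)\mapsto(w,\nabla w)$$
is a submersion at its zeros. By Sard's theorem, for almost every $\dot\mu$ the origin is a regular value of $(\lambda,z)\mapsto(w,\nabla w)$. This means that wherever $w$ and $\nabla w$ both vanish, $\partial_\lambda w\ne0$ and $D^2w$ is nondegenerate.

Choose such a $\dot\mu$, arbitrarily small, for which $\min w<0$ at $\lambda_*$. The perturbed path is regular on $[0,\lambda_*-\delta]$. By Lemma 2.2, it stays regular until the first time $\lambda_1<\lambda_*$ at which $\min w=0$. At that time the geometric solution is the graph of $\partial u$. It has finitely many zeros of $w$, all nondegenerate and with $\partial_\lambda w<0$.

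Apply the claim again, to lower $w$ at one of these zeros without changing it to first order at the others. After this second small perturbation, only one zero is present at the first exit time. The datum at that time is a cusp, and $d\mathfrak m/d\lambda<0$. $\square$

**Proof of Lemma 4.2.** Let
$$A(l)=1-4l^2+\tfrac83l^4,\qquad K(l)=\tfrac83|l|\,(l^2-1)_+^{3/2}.$$
The mean of $A(z\cdot e)$ over $e\in\mathbb S^1$ is $(1-|z|^2)^2$. The mean of $K(z\cdot e)$ is $(|z|^2-1)_+^2$, as one sees by taking the component of $z$ orthogonal to $e$ as the variable of integration.

Put $h(e)=(e\cdot Pe)^{1/2}$. A linear change of variables gives a constant $C_P>0$ with
$$\psi^\circ(z)=C_P\int_{\mathbb S^1}(A-K)\Big(\frac{z\cdot e}{h}\Big)\frac{de}{h^2}.$$
The function $(A-K)''$ is integrable, and is $O(l^{-4})$ at infinity. Therefore
$$\partial_s^2\partial_t^2\Delta^{-1}\psi^\circ=C_P\int_{\mathbb S^1}e_1^2e_2^2\,(A-K)''\Big(\frac{z\cdot e}h\Big)\frac{de}{h^4},$$
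because the two sides have the same Laplacian and tend to $0$ at infinity. Since $A''=32l^2-8$, we set
$$Q_H=32C_P\int e_1^2e_2^2\,\frac{(z\cdot e)^2}{h^6}\,de,\qquad m_H=8C_P\int\frac{e_1^2e_2^2}{h^4}\,de,$$
and we obtain
$$w^\circ=C_P\int e_1^2e_2^2\,K''\Big(\frac{z\cdot e}h\Big)\frac{de}{h^4}.$$
We have $K''=0$ on $(-1,1)$ and $K''>0$ outside $[-1,1]$. So $w^\circ$ vanishes in $H$ and is positive outside $\bar H$. Taking the Laplacian in $H$ gives $\Delta Q_H=2$.

Let $z$ lie at a small distance $d$ from $H$. For $e$ in an arc of length comparable to $\sqrt d$ around the normal at the nearest point, $z\cdot e/h-1$ is comparable to $d$. On this arc $K''\ge c_0d^{-1/2}$, and the integral of $e_1^2e_2^2$ over it is at least $c_0d^{3/2}$. This gives the lower bound on $w^\circ$.

Finally, let $Q$ be given, and identify it with its matrix. Minimize
$$\int e_1^2e_2^2\,(e\cdot Pe)^{-2}\,de+\operatorname{tr}(QP)$$
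over non-negative matrices $P$. The functional is lower semicontinuous and coercive, and it is infinite when $P$ is singular. So there is a positive definite minimizer. The Euler–Lagrange equation says that $Q_H$ is proportional to $Q$, and the two forms are equal because they have the same Laplacian. Dilating $H$ by a factor $l$ leaves $Q_H$ unchanged and multiplies $m_H$ by $l^2$. $\square$
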